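\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\SU}{{\mathcal S}_U}
\newcommand{\BB}{{\mathcal B}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coeff}{Coeff}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title[Counting zeros]{Counting zeros and the hyperelliptic superstring Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Poor and Yuen that
the hyperelliptic superstring Ansatz has exactly one solution.
Their uniqueness argument is replaced by counting the zeros of three
polynomials in one variable. Their argument assumes an integrality property
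that not every form in their space has. We treat the remaining forms by using
the vanishing of the symmetrization, and we show by example that this
condition cannot simply be dropped.
\end{abstract}
\maketitle

\section{Introduction}

We reprove the existence and uniqueness theorem of Poor and Yuen \cite{PY}
for their binary invariants $H_g$. The point of the proof is that a form killed
by the Witt map vanishes to fifth order when three variables of mixed parity
collide. After two variables are identified, such a form has more zeros
than its degree allows.

The Ansatz of D'Hoker and Phong \cite{DHP} describes the chiral superstring
measure by modular forms of weight eight that factor on reducible curves
and have vanishing trace. For solutions in low genus see \cite{CDvG} and \cite{GR}.
Morozov \cite{Mor} advocated restricting the problem to hyperelliptic curves,
and Poor and Yuen solved the restricted problem in every genus, using
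Tsuyumine's description \cite{Tsu} of the Witt map. We know of no other proof
of their theorem. All references to \cite{PY} are to the arXiv version.

Most of the work in \cite{PY} goes into uniqueness. There one constructs Siegel
operators, compares them with the Witt map to show that its kernel consists of
cusp forms, factors these forms, and bounds the degree of the cofactor through
a chain of specializations. The first step rests on the assertion that every
invariant of the relevant weight is integral over the ring of Thomae products
$\Delta_T\Delta_{T'}$. Lemma~\ref{mixed} and Proposition~\ref{pure} below
replace this entire argument, under a much weaker hypothesis than integrality.

The integrality assertion is, however, too strong. We therefore add a residue
argument, which has no counterpart in \cite{PY}, to reach the forms for which
it fails. This proves Theorems~2 and~14 of \cite{PY} exactly as stated.
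Theorem~22 of \cite{PY} claims uniqueness even without condition~ii) below.
We prove it for integral forms, and in section~4 we show that it is
false without some such restriction.

Our existence proof condenses the one in \cite{PY}, and the degree argument
for the symmetrization is Morozov's \cite{Mor}. The inversion in
Lemma~\ref{invert} adapts Tsuyumine's, see \cite[Lemma~3]{PY}. The closest
precedent for our count of zeros is due to Cl\'ery and van der Geer
\cite[Corollary~3.3]{CvdG}, who pass from triple to double collisions in the
same way for fully symmetric forms of genus three. Lemma~\ref{half} uses a case of
Gottlieb's theorem on inclusion matrices \cite{Got}, with the familiar proof by raising
and lowering operators. The residues were suggested by the duality between
shuffle algebras and vertex algebras in Dotsenko and Mozgovoy \cite{DM}.
No result from these papers is assumed.

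Let $S_w(r)$ be the space of $f\in\C[a_1,\dots,a_r]$ such that
$$
f(a_1,\dots,a_r)=f(\gamma(a_1),\dots,\gamma(a_r))\prod_{i=1}^r(Ca_i+D)^w
$$
for all $\gamma(z)=\frac{Az+B}{Cz+D}$ coming from $\SL_2({\mathbb R})$.
Its elements are translation invariant, and it contains each product of
differences $a_i-a_j$ that involves every variable $w$ times.
Write $f^*$ for the coefficient of $a_r^w$ in $f$. By Lemma~\ref{invert}, this is
the leading coefficient in $a_r$, and $*$ is injective.

The theta group $\SU\subseteq S_{2g+2}$ consists of the permutations that
preserve or exchange the sets of odd and of even indices.
For $g=g_1+g_2$, put $\delta=4(2g_1g_2+g)$ and
$$
f(a,\alpha+t)=f(a_1,\dots,a_{2g_1+1},\alpha_1+t,\dots,\alpha_{2g_2+1}+t).
$$
The space $\BB_g^8$ consists of the $\SU$-invariant $f\in S_{4g}(2g+2)$ with
$\deg_t f(a,\alpha+t)\le\delta$ whenever $g_1,g_2\ge1$. The Witt map is given by
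$$
(*\otimes *)W_{g_1,g_2}f=\Coeff\bigl(t^\delta,f(a,\alpha+t)\bigr).
$$
Thus $W_{g_1,g_2}f=f_1\otimes f_2$ says that this coefficient is
$f_1^*(a)f_2^*(\alpha)$, and we need nothing more about the map.
A cusp form is a form that vanishes whenever two variables are equal.
By translation invariance, this is the condition $\Phi_{ij}f=0$, $i\ne j$,
of \cite{PY}. Finally, let $\Delta_T=\prod_{i,j\in T:\,i>j}(a_i-a_j)$.
\smallskip

\noindent{\bf Hyperelliptic Ansatz} \cite{PY}.
The following are required of a sequence $H_g\in\BB_g^8$, $g\ge1$.
\begin{itemize}
\item[i)] $W_{g_1,g_2}H_{g_1+g_2}=H_{g_1}\otimes H_{g_2}$ for all $g_1,g_2\ge1$.
\item[ii)] $\sum_{\sigma\in S_{2g+2}}\sigma(H_g)=0$ for all $g$.
\item[iii)] $H_1=\Delta_{\{1,2,3,4\}}(a_1-a_3)(a_2-a_4)$, and no other
sequence with this first term satisfies i) and ii).
\end{itemize}

\begin{df}
Let $\EE_r$ be the set of orderings $e=(e_1,\dots,e_r)$ of $1,\dots,r$ with
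$e_i\equiv i \pmod 2$ for all $i$. Put
$\psi'_e=\prod_{i<r}(a_{e_i}-a_{e_{i+1}})$, $\psi_e=(a_{e_r}-a_{e_1})\psi'_e$ and
$$
H_g=\frac{\Delta_{\{1,\dots,2g+2\}}^2}{2^g(g+1)}\sum_{e\in\EE_{2g+2}}\frac{-1}{\psi_e}.
$$
\end{df}

\begin{thm}[Poor and Yuen]\label{all}
The $H_g$ are cusp forms in $\BB_g^8$, and they satisfy {\rm i)}, {\rm ii)} and {\rm iii)}.
\end{thm}

\section{The Theorem}

We use the following notation from now on.
\begin{itemize}
\item $n=g+1$, and $x_i=a_{2i-1}$, $y_i=a_{2i}$ for $1\le i\le n$.
\item $\Delta=\Delta_{\{1,\dots,2n\}}$ and $R=\prod_{i,j}(x_i-y_j)$.
For a list $z$ of variables, $\Delta(z)=\prod_{i>j}(z_i-z_j)$. Thus
$\Delta^2=R^2\Delta(x)^2\Delta(y)^2$.
\item $\ord_T f$ is the order of vanishing of $f$ along the subspace where the
$a_i$, $i\in T$, are equal. It is the largest $d$ with
$f\in(a_i-a_j: i,j\in T)^d$, and $\ord_T0=\infty$.
\item A triple of indices is {\it mixed\/} if it contains both parities.
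The group $\SU$ is transitive on mixed triples.
\end{itemize}
If $f$ is translation invariant, then $\ord_Tf$ is also the least total degree
in the $a_i$, $i\in T$, of a monomial of $f$. To see this, subtract one of
these $a_i$ from all the variables.

\begin{lm}\label{invert}
Let $0\ne f\in S_w(r)$, and let $T$ consist of the last $s$ indices, $1\le s<r$. Then
$$
\deg_t f(a_1,\dots,a_{r-s},\alpha_1+t,\dots,\alpha_s+t)=sw-2\ord_Tf.
$$
In particular, $f$ has degree exactly $w$ in each variable.
\end{lm}

\begin{proof}
Let $d=\ord_Tf$, and let $f_d$ be the part of $f$ of degree $d$ in the last
$s$ variables. With $\gamma(z)=1/t-1/z$ we have
$$
f(a,\alpha+t)=
f\Bigl(\frac1t-\frac1a,\ \frac{\alpha}{t(t+\alpha)}\Bigr)
\prod_i a_i^w\prod_j(\alpha_j+t)^w .
$$
As $t\to\infty$, the leading term is $t^{sw-2d}f_d(-1/a,\alpha)\prod_i a_i^w\ne0$.
For the last assertion take $s=1$, so that $d=0$, and permute the variables.
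\end{proof}

Since $\Delta^2$ has degree $4g+2$ in each variable, it follows that
\begin{equation}\label{big}
\text{no nonzero element of $S_{4g}(2g+2)$ is divisible by $\Delta^2$.}
\end{equation}

\begin{thm}\label{exist}
The $H_g$ are cusp forms in $\BB_g^8$ satisfying {\rm i)} and {\rm ii)}, and
$H_1=\Delta\,(a_1-a_3)(a_2-a_4)$.
\end{thm}

\begin{proof}
By a {\it cycle\/} we mean a directed cycle through all of $1,\dots,2n$ that
alternates in parity. Each cycle $C$ comes from $n$ orderings $e\in\EE_{2n}$,
which share one value $\psi_C$ of $\psi_e$. Hence
$$
H_g=2^{-g}\Delta^2\sum_C\frac{-1}{\psi_C}.
$$
Each term is a product of differences of weight $2(2g+1)-2=4g$, and $\SU$
permutes the terms. Since $\psi_C$ divides $\Delta$, the form $H_g$ is divisible by
$\Delta$ and is a cusp form. Its symmetrization is $\Delta$ times an alternating
polynomial, so it is divisible by $\Delta^2$ and vanishes by \eqref{big}.
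For $g=1$ there are two cycles, both with
$-\psi_C=(a_2-a_1)(a_3-a_2)(a_4-a_3)(a_4-a_1)$, and this gives the value of $H_1$.

Now let $g=g_1+g_2$, where we allow $g_2=0$, and substitute $(a,\alpha+t)$.
The leading term of $\Delta^2$ is $t^{\delta+2}\Delta(a)^2\Delta(\alpha)^2$.
The degree of $\psi_C$ in $t$ is the number of edges of $C$ between the two
blocks of variables, which is at least two. A cycle with exactly two such edges
is an alternating path through the first block followed by one through the second.
These cycles thus correspond bijectively to pairs
$(e,e')\in\EE_{2g_1+1}\times\EE_{2g_2+1}$, and $-\psi_C$ has leading term
$t^2\psi'_e(a)\psi'_{e'}(\alpha)$. Therefore
\begin{equation}\label{lead}
H_g(a,\alpha+t)=t^\delta L_{g_1}(a)L_{g_2}(\alpha)+O(t^{\delta-1}),
\end{equation}
where $L_m=2^{-m}\Delta_{\{1,\dots,2m+1\}}^2\sum_{e\in\EE_{2m+1}}1/\psi'_e$.
As $L_0=1$, the case $g_2=0$ says that $L_g=H_g^*$. The other cases then say that
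$H_g\in\BB_g^8$ and that i) holds.
\end{proof}

\section{Uniqueness}

In the first genus where two solutions differ, their difference is killed by
the Witt map. Accordingly, throughout this section we let
$$
g\ge2,\qquad h\in\BB_g^8,\qquad W_{g-1,1}h=0 .
$$

\begin{lm}\label{mixed}
We have $\ord_Th\ge5$ for every mixed triple $T$, and $R^2$ divides~$h$.
\end{lm}

\begin{proof}
For $(g_1,g_2)=(g-1,1)$ we have $\deg_t h(a,\alpha+t)<\delta=12g-8$.
Lemma~\ref{invert} gives $\ord_Th\ge5$ for $T=\{2g,2g+1,2g+2\}$, and hence for
all mixed triples.

Set $x_1=y_1=u$ in $h$ and in $\partial h/\partial x_1$. The resulting polynomials
in $u$ have degrees at most $8g$ and $8g-1$. At each of the other $2g$ variables
they vanish to orders at least $5$ and $4$, so they have at least $10g$ and $8g$
zeros. Both are therefore zero. Thus $(x_1-y_1)^2$ divides $h$, and by symmetry
so does $R^2$.
\end{proof}

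\begin{prop}\label{pure}
If $\ord_{\{1,3,5\}}h\ge3$, then $h=0$.
\end{prop}

\begin{proof}
Set $x_1=x_2=u$ in $h$. The result has degree at most $8g$ in $u$. It vanishes
to order at least $5$ at each $y_j$ and at least $3$ at each remaining $x_i$.
Since $5(g+1)+3(g-1)>8g$, it is zero. As $h$ is symmetric in $x_1$ and $x_2$,
it is then divisible by $(x_1-x_2)^2$. By symmetry and Lemma~\ref{mixed},
$\Delta^2$ divides $h$, and \eqref{big} applies.
\end{proof}

This settles the case treated in \cite{PY}. Indeed, a Thomae product
$\Delta_T\Delta_{T'}$, with $T$ and $T'$ complementary sets of $n$ indices, has
weight $g$ and vanishes when any three variables coincide. If $f\in S_{4g}(2n)$
is integral over the ring these products generate, then
$f^N+c_1f^{N-1}+\dots+c_N=0$ with $c_i$ of degree $4i$ in the products.
For every triple, $c_i$ has order at least $4i$, and so $f$ has order at least~$4$.

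For arbitrary $h$ we use condition ii) instead. Fix a set $Y$ of $n$ complex
numbers. Call $P\in\C[x_1,\dots,x_k]$ {\it admissible\/} if it is nonzero and symmetric,
has degree at most $2k-4$ in each variable (so that $k\ge2$), and vanishes whenever
$x_1=x_2\in Y$.

\begin{lm}\label{half}
If an admissible polynomial in $k$ variables exists, then $2k-2>n$.
\end{lm}

\begin{proof}
Otherwise choose $Z\subseteq Y$ with $|Z|=2k-2$, and put
$\lambda_z=\prod_{z'\in Z\setminus\{z\}}(z-z')^{-1}$. Lagrange interpolation gives
$\sum_z\lambda_zp(z)=0$ whenever $\deg p\le2k-4$. For a $k$-element set
$I\subseteq Z$, let $c_I=P(I)\prod_{z\in I}\lambda_z$. Taking $p(z)=P(J,z)$ shows that
$\sum_{I\supset J}c_I=0$ for every $J\subseteq Z$ with $k-1$ elements. But
$$
\sum_{|J|=k-1}\Bigl|\sum_{I\supset J}c_I\Bigr|^2=
\sum_{|J|=k+1}\Bigl|\sum_{I\subset J}c_I\Bigr|^2+2\sum_I|c_I|^2,
$$
because each side contains $c_I\overline{c_{I'}}$ exactly $k$ times if $I=I'$,
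once if $|I\cap I'|=k-1$, and not otherwise. So all $c_I$ are zero and $P$ vanishes
on $Z^k$. Its degree in each variable is less than $|Z|$, so $P=0$, a contradiction.
\end{proof}

Let $F(x_1,\dots,x_k)$ be a rational function whose denominator is a product of
factors $x_i-x_l$ and $x_i-y$ with $y\in Y$. Let $u\in\C\setminus Y$, let
$1\le j\le k$, and let $m=(m_2,\dots,m_j)$ be a list of positive integers.
Set $x_1=u$, and then, for $i=2,\dots,j$ in turn, take the coefficient of
$(x_i-u)^{-m_i}$ in the Laurent expansion at $x_i=u$. We call the result
$\Res^m_uF$ a {\it residue of length\/}~$j$. If $G$ is a function of the same kind
with no pole along $x_i=x_l$ for $i<l\le j$, then
\begin{equation}\label{diff}
\Res^m_u\frac{G}{\Delta(x_1,\dots,x_j)^2}=(\partial_mG)(u,\dots,u,x_{j+1},\dots,x_k),
\end{equation}
where $\partial_m$ is a differential operator in $x_1,\dots,x_j$ with constant
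coefficients that depends only on $m$. Indeed, the iterated expansion of
$\Delta(u,x_2,\dots,x_j)^{-2}$ is homogeneous in the $x_i-u$, with coefficients
independent of $u$, and we multiply it by the Taylor series of $G$.

\begin{lm}\label{long}
If $P$ is admissible in $k\le n$ variables, then $F=P/\Delta(x_1,\dots,x_k)^2$ has a
nonzero residue of length $k$.
\end{lm}

\begin{proof}
We use induction on $k$. Choose a nonzero residue $\Res^m_uF$ of the greatest
possible length $j\ge1$, and suppose that $j<k$. Write $x'=(x_{j+1},\dots,x_k)$ and
$$
G=P\Big/\prod_{i\le j<l}(x_i-x_l)^2,\qquad P'=(\partial_mG)(u,\dots,u,x').
$$
Then $\Res^m_uF=P'/\Delta(x')^2$ by \eqref{diff}. The function $P'$ is symmetric,
and its only possible poles are at $x_l=u$. Such a pole would give a nonzero residue
of length $j+1$, so $P'$ is a polynomial. From $G$ it inherits degree at most
$2(k-j)-4$ in each variable, and vanishing when two variables take the same
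value in $Y$. Thus $P'$ is admissible. Lemma~\ref{half} gives $2(k-j)>n\ge k$,
that is, $k-j>j$.

By induction, some residue $\Res^{m'}_v(P'/\Delta(x')^2)$ of length $k-j$ is nonzero.
By \eqref{diff} it is a polynomial in $v$, so we may take $v\ne u$. It then equals
$(\partial_{m'}\partial_mG)(u,\dots,u,v,\dots,v)$, with $\partial_{m'}$ acting on $x'$.
The two operators commute, so $(\partial_{m'}G)(x_1,\dots,x_j,v,\dots,v)\ne0$.
By \eqref{diff} and the symmetry of $F$, this gives a nonzero residue of $F$ of length
$k-j>j$, a contradiction.
\end{proof}

\begin{prop}\label{trace}
If $\sum_{\sigma\in S_{2n}}\sigma(h)=0$, then $h=0$.
\end{prop}

\begin{proof}
Suppose that $h\ne0$. By Lemma~\ref{mixed}, $P=h/R^2$ is a polynomial of degree $2n-4$
in each variable. It vanishes when $x_1=x_2=y_j$, because $R^2$ has order only $4$ there.
Give the $y_j$ distinct complex values for which $P$ remains nonzero, and let $Y$ be
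the set of these values. Then $P$ is admissible. By Lemma~\ref{long}, the function
$$
F=\frac{h}{\Delta^2}=\frac{P}{\Delta(x)^2\Delta(y)^2}
$$
has a residue $\Res^m_uF\ne0$ of length $n$.

Apply the same specialization and residue to the identity $\sum_\sigma\sigma(F)=0$.
The poles of $\sigma(F)$ only join variables within one of the two blocks
$\sigma(x)$ and $\sigma(y)$. If $\sigma\notin\SU$, there is a first $x_i$ outside
the block of $x_1$. Then $\sigma(F)$ has no pole along $x_i=x_l$ for $l<i$, so there is no
pole at $x_i=u$ when the turn of $x_i$ comes, and $\Res^m_u\sigma(F)=0$.
If $\sigma\in\SU$, then $\sigma(F)=F$. Hence $|\SU|\Res^m_uF=0$, a contradiction.
\end{proof}

\begin{thm}\label{unique}
Let $K_g\in\BB_g^8$ satisfy {\rm i)}, with $K_1=H_1$. Suppose that for each $g\ge2$
either $\ord_{\{1,3,5\}}K_g\ge3$ or $\sum_\sigma\sigma(K_g)=0$.
Then $K_g=H_g$ for all $g$.
\end{thm}

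\begin{proof}
The form $H_g$ has both properties, the first because $\Delta$ divides it.
If the sequences agree below genus $g$, then i) gives $W_{g-1,1}(K_g-H_g)=0$.
Apply Proposition~\ref{pure} or Proposition~\ref{trace} to $h=K_g-H_g$.
\end{proof}

Theorems~\ref{exist} and~\ref{unique} together prove Theorem~\ref{all}.

\section{Remarks on the Integrality Assumption}

The definition of $\BB_g^8$ bounds the order of vanishing on mixed triples but not
on triples of one parity. To see the effect, note that
$$
\deg_tR(a,\alpha+t)=(g_1+1)(g_2+1)+g_1g_2=\delta/4+1 .
$$
In genus three, $R^3$ is $\SU$-invariant of weight $12$, and its degree in $t$ is
$24<\delta=28$ for both splittings. So $R^3$ is a nonzero element of $\BB_3^8$ killed by
$W_{2,1}$, contrary to \cite[Proposition~21]{PY}. It is not integral over the ring of
Thomae products, since $\ord_{\{1,3,5\}}R^3=0$. The forms obtained from Grushevsky's
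construction in \cite[section~4]{PY} are linear combinations of roots of products of
Thomae products. They are integral, so Theorem~\ref{unique} suffices for that application.

We end by showing that the last hypothesis of Theorem~\ref{unique} cannot be omitted.

\begin{prop}
There is a sequence $K_g\in\BB_g^8$ satisfying {\rm i)} with $K_1=H_1$ and $K_2\ne H_2$.
\end{prop}

\begin{proof}
For an ordering $e$ of $1,\dots,2n$, let
$$
D_e=\sum_M\ \prod_{\{i<j\}\in M}\frac1{a_{e_i}-a_{e_j}},
$$
where $M$ runs over the noncrossing perfect matchings of the positions $1,\dots,2n$.
Rotating $e$ by one step changes the sign of $D_e$, so $D_C^2$ is defined for a
cycle $C$. Put
$$
K_g=2^{-g}R^4\sum_C\frac{-D_C^2}{\psi_C}.
$$
A noncrossing perfect matching pairs positions of opposite parity. Hence $K_g$ is a linear
combination of products of differences of weight $4n-4=4g$. It is $\SU$-invariant
because $\SU$ fixes $R^4$ and permutes the cycles.

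Substitute $(a,\alpha+t)$, allowing $g_2=0$. The leading term of $R^4$ is
$t^{\delta+4}R'(a)^4R'(\alpha)^4$, where $R'$ is the product of the differences of
opposite parity within a block. Both blocks have odd size, so every matching joins them
and $D_C^2=O(t^{-2})$. Only the cycles coming from pairs
$(e,e')\in\EE_{2g_1+1}\times\EE_{2g_2+1}$ can therefore contribute to $t^\delta$.
For these, the matchings that join the blocks just once give
$$
D_C^2=t^{-2}D'_e(a)^2D'_{e'}(\alpha)^2+O(t^{-3}).
$$
Here $D'_e$ is defined like $D_e$, using the noncrossing matchings that omit one
position and have no pair enclosing that position. Thus \eqref{lead} holds for $K_g$,
with $L_m$ replaced by $2^{-m}(R')^4\sum_{e\in\EE_{2m+1}}(D'_e)^2/\psi'_e$.
As before, it follows that $K_g\in\BB_g^8$ and that i) holds.

For $g=1$, both cycles have $\pm D_C=(a_1-a_3)(a_2-a_4)/R$. So $R^4D_C^2=\Delta^2$ and
$K_1=H_1$. For $g=2$, set every $x_i=1$ and every $y_j=0$. Each of the $12$ cycles
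then has $\psi_C=-1$ and $D_C^2=(1-1-1+1-1)^2=1$. At this point $K_2=3$, whereas $H_2=0$.
\end{proof}

\end{document}
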